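\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\title{Powers' theorem for flows and group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giordano and Ng proved that algebraically equivalent type III representations of a separable simple nuclear C*-algebra become quasi-equivalent after an asymptotically inner automorphism. We strengthen this as follows.
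\begin{enumerate}
\item The automorphism can be taken to be the time-one map of an asymptotically inner flow.
\item The same is true, for any separable C*-algebra and any two representations on separable Hilbert spaces, whenever some approximately inner automorphism makes them quasi-equivalent.
\item We determine the second countable locally compact groups whose amenable actions on the weak closure of a full, injective, properly infinite representation always lift, up to a cocycle, to asymptotically inner actions on the C*-algebra. They are the groups whose points are separated by null-homotopic finite dimensional unitary representations.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

On the way to distinguishing his factors $R_\lambda$, Powers \cite{Powers} showed that two representations of a UHF algebra on a separable Hilbert space generate isomorphic von Neumann algebras (are \emph{algebraically equivalent}) exactly when some automorphism of the algebra makes them quasi-equivalent. The question was taken up for AF algebras in \cite{Bratteli}, for irreducible representations of all separable C*-algebras in \cite{KOS}, and for type III representations of nuclear algebras in \cite{FKK} and \cite{KishimotoInternat}. Giordano and Ng \cite[Theorem 1.1]{GN} obtained Powers' conclusion, with an asymptotically inner automorphism, for the type III representations of every separable simple nuclear C*-algebra.

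These results produce one automorphism at a time, as the limit of a path of inner automorphisms that obeys no group law. We ask whether the automorphism can be placed on a one-parameter group, and whether a whole group of symmetries of the weak closure can be realized on the C*-algebra at once.

Throughout, groups are second countable and locally compact, and representations of C*-algebras are nondegenerate and act on separable Hilbert spaces. We write $\widetilde\A$ for $\A$ if it is unital, and for $\A+\CC1$ otherwise.

\begin{df}
An action $\alpha$ of $G$ on $\A$ is \emph{approximately inner} if there are norm continuous representations $u_n:G\to U(\widetilde\A)$ such that $\Ad u_n(g)(a)\to\alpha_g(a)$ for all $a\in\A$, uniformly on compact subsets of $G$. It is \emph{asymptotically inner} if the sequence can be replaced by a jointly norm continuous family of representations $(u_s)_{s\ge0}$ with $u_0=1$.
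\end{df}

A \emph{flow} is an action of $\mathbb R$. Each automorphism in an asymptotically inner action is asymptotically inner. Representations of nuclear C*-algebras generate injective von Neumann algebras, so our first result contains \cite[Theorem 1.1]{GN}.

\begin{thm}\label{thm:simple}
Let $\A$ be a separable simple C*-algebra, and let $\pi_1,\pi_2$ be representations which generate injective von Neumann algebras of type III. Then $\pi_1$ and $\pi_2$ are algebraically equivalent if and only if there is an asymptotically inner flow $\alpha$ on $\A$ such that $\pi_1\circ\alpha_1$ and $\pi_2$ are quasi-equivalent.
\end{thm}

In Section 2 we deduce this from a statement which assumes nothing beyond separability. For *-homomorphisms $\pi,\rho$ into a von Neumann algebra $\M$, write $\pi\approx\rho$ if each is a pointwise strong* limit of conjugates of the other by unitaries of $\M$.

\begin{thm}\label{thm:general}
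For representations $\pi_1,\pi_2$ of a separable C*-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item There is an isomorphism $\Phi:\pi_1(\A)''\to\pi_2(\A)''$ with $\Phi\circ\pi_1\approx\pi_2$.
\item There is an approximately inner automorphism $\beta$ such that $\pi_1\circ\beta$ and $\pi_2$ are quasi-equivalent.
\item There is an asymptotically inner flow $\alpha$ such that $\pi_1\circ\alpha_1$ and $\pi_2$ are quasi-equivalent.
\end{enumerate}
\end{thm}

Sections 3 to 5 deal with the second question. Call a representation $\pi$ \emph{admissible} if $\M=\pi(\A)''$ is injective and properly infinite and $\pi:\A\to\M$ is \emph{full}, that is, no nonzero positive element of $\A$ is sent into a proper closed ideal of $\M$. The representations in Theorem \ref{thm:simple} are admissible. An action $\theta$ of $G$ on $\M$ \emph{lifts} to an action $\alpha$ on $\A$ if there is a strongly continuous $\theta$-cocycle $c:G\to U(\M)$ with
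\[
\pi\circ\alpha_g=\Ad c_g\circ\theta_g\circ\pi\qquad(g\in G).
\]

\begin{df}
A continuous representation $\nu:G\to U(k)$ is \emph{null-homotopic} if there is a jointly continuous family of representations $\nu_s:G\to U(k)$, $0\le s\le1$, with $\nu_0=1$ and $\nu_1=\nu$. The group $G$ is \emph{residually null-homotopic} if such representations separate its points.
\end{df}

\begin{thm}\label{thm:groups}
For a second countable locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is residually null-homotopic.
\item For every separable C*-algebra $\A$ and every admissible representation $\pi$, every amenable action of $G$ on $\pi(\A)''$ lifts to an asymptotically inner action on $\A$.
\item For every admissible representation $\pi$ of $C^*(\mathbb F_2)$, every amenable action of $G$ on its weak closure lifts to an approximately inner action.
\end{enumerate}
If $G$ is abelian, they are also equivalent to each of the following:
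\begin{enumerate}
\setcounter{enumi}{3}
\item $G$ has no nontrivial compact subgroup.
\item Statement (3) holds with the Jiang--Su algebra $\mathcal Z$ in place of $C^*(\mathbb F_2)$.
\end{enumerate}
\end{thm}

All actions of amenable groups are amenable. Thus, in the setting of Giordano and Ng, every action of $\mathbb R^m\times\mathbb Z^n$ on $\pi(\A)''$ lifts to $\A$, with no regularity assumption on $\A$. Theorem \ref{thm:groups} leaves two points open. It does not treat nonamenable actions, and it does not decide which nonabelian groups have the lifting property when only simple algebras are considered.

The closest earlier work on flows that we know is Kishimoto's \cite{KishimotoFlows}, which constructs approximately inner flows with full Connes spectrum for which a given irreducible representation without compact operators is covariant. Section 4 is in the spirit of the covariant Glimm theorems of Bratteli--Kishimoto--Robinson, Kishimoto and Noguchi (see \cite{Noguchi} and its references), which embed product type actions into a given C*-dynamical system.

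From now on \emph{$\A$ is separable and unital}. Nothing is lost by this. Passing to $\widetilde\A$ affects neither weak closures nor the relation $\approx$. It preserves fullness, since every nonzero positive element of $\widetilde\A$ dominates one of $\A$. Finally, approximately inner automorphisms of $\widetilde\A$ leave $\A$ invariant.

\section{Quasi-equivalent representations}

For nuclear $\A$, Futamura, Kataoka and Kishimoto \cite[Theorem 4.1]{FKK} pass from approximate unitary equivalence in norm to conjugacy by an automorphism. We begin with the version of this step that we need, and include a proof because we do not assume nuclearity. We then construct a flow which moves a given representation off itself, and combine the two.

Let $\M$ be a von Neumann algebra with separable predual. Let $\Rep(\A,\M)$ be the Polish space of unital *-homomorphisms $\A\to\M$, with the topology of pointwise strong* convergence. Since $\A$ is spanned by unitaries, this is also the topology of pointwise $\sigma$-weak convergence. Call $\pi$ \emph{generating} if $\pi(\A)''=\M$. The equivalence relation $\approx$ is preserved by isomorphisms of $\M$, by cutting with central projections and by countable direct sums. Also, $\pi\circ\beta\approx\pi$ when $\beta$ is approximately inner. We write $\sim$ for quasi-equivalence of representations and for Murray--von Neumann equivalence of projections.

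\begin{lem}\label{lem:pi}
If $s$ is a partial isometry in a von Neumann algebra and $p=s^*s$, then there are unitaries $y_k$ in that algebra with $y_kp\to s$ strongly.
\end{lem}

\begin{proof}
Cutting by a central projection, we may assume that $p$ is finite or properly infinite. In the first case $s$ extends to a unitary. In the second, choose projections $p_k\uparrow p$ with $p-p_k\sim p$. Then $1-p_k\sim1\sim1-sp_ks^*$, so $sp_k$ extends to a unitary $y_k$.
\end{proof}

Fix a free ultrafilter $\omega$ on $\mathbb N$. A Hilbert space $\h$ lies in its ultrapower $\h_\omega$ as the constant sequences, and bounded sequences of operators act on $\h_\omega$. Thus a representation $\pi$ of $\A$ on $\h$ gives a representation $\Pi$ of $\B=\ell^\infty(\mathbb N,\A)\supseteq\A$ on $\h_\omega$. Put $\N=\Pi(\B)''$, and let $p$ be the projection onto $[\N'\h]$. Part (3) below is the convexity argument familiar from quasicentral approximate units \cite{Arveson}. For related liftings of central sequences, see \cite{AK}.

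\begin{lem}\label{lem:day}
\begin{enumerate}
\item Every bounded sequence $(v_n)$ in $\pi(\A)''$ defines an element $v$ of $\N$.
\item If moreover $\pi(a)v_n-v_n\pi(a)\to0$ strongly for all $a\in\A$, then $vp\in\N\cap\Pi(\A)'$. In particular, $p\in\N\cap\Pi(\A)'$.
\item If $h\in\N\cap\Pi(\A)'$ is self-adjoint (resp.\ positive), there is a net of self-adjoint (resp.\ positive) $b_i\in\B$ with $\|b_i\|\le\|h\|$, such that $\Pi(b_i)\to h$ strongly and $\|[b_i,a]\|\to0$ for all $a\in\A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Kaplansky's density theorem in each coordinate. It shows that $v$ agrees with an element of $\Pi(\B)$ on any given finite set of vectors.

(2) The projection $p$ lies in $\N$, and it commutes with $\Pi(\A)$ because $\h$ is invariant under $\Pi(\A)$. The element $[\Pi(a),v]$ of $\N$ vanishes on $\h$, hence on $\N'\h$.

(3) Identify $\N$ with a direct summand of $\B^{**}$. Then $h$ commutes with $\A$ in $\B^{**}$. By Kaplansky's theorem, there is a net $(b_i)$ of the required kind with $b_i\to h$ $\sigma$-strongly in $\B^{**}$. So $[b_i,a]\to0$ weakly in $\B$. By the Hahn--Banach theorem, suitable convex combinations of tails of the net have commutators tending to $0$ in norm.
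\end{proof}

The Polish group $\Gamma=\overline{\mathrm{Inn}}(\A)\times U(\M)$ acts continuously on $\Rep(\A,\M)$ by $(\beta,v)\pi=\Ad v\circ\pi\circ\beta^{-1}$. The closure of each unitary orbit is $\Gamma$-invariant.

\begin{lem}\label{lem:local}
Let $\pi\in\Rep(\A,\M)$ be generating, and let $X$ be the closure of its unitary orbit. For every neighbourhood $V$ of $1$ in $\Gamma$, the set $\overline{V\pi}$ is a neighbourhood of $\pi$ in $X$.
\end{lem}

\begin{proof}
Represent $\M$ with a separating unit vector $\xi$. There are a finite set $\F\subset\A$ and $\epsilon>0$ such that $(\Ad w,v)\in V$ whenever $\|[w,a]\|<\epsilon$ for $a\in\F$ and $\|v\xi-\xi\|<\epsilon$.

If the lemma fails, there are $v_n\in U(\M)$ with $\Ad v_n^*\circ\pi\to\pi$ and $\Ad v_n^*\circ\pi\notin V\pi$. By Lemma \ref{lem:day}(2), $vp$ is a partial isometry in $\N\cap\Pi(\A)'$ with initial projection $p$. By Lemma \ref{lem:pi}, there is a self-adjoint $h\in\N\cap\Pi(\A)'$ with $\|e^{ih}\xi-v\xi\|<\epsilon$. Apply Lemma \ref{lem:day}(3), exponentiate, and pass to a suitable coordinate $n$. We obtain $w\in U(\A)$ with $\|[w,a]\|<\epsilon$ for $a\in\F$ and $\|\pi(w)\xi-v_n\xi\|<\epsilon$. Then $(\Ad w,v_n^*\pi(w))$ lies in $V$ and sends $\pi$ to $\Ad v_n^*\circ\pi$, a contradiction.
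\end{proof}

\begin{prop}\label{prop:conj}
If $\pi,\rho\in\Rep(\A,\M)$ are generating and $\pi\approx\rho$, then $\rho=\Ad v\circ\pi\circ\beta$ for some $v\in U(\M)$ and some approximately inner automorphism $\beta$.
\end{prop}

\begin{proof}
We use a standard back-and-forth argument (compare \cite{KR}). Let $X$ be the common closure of the two unitary orbits. Lemma \ref{lem:local} applies at every point of $\Gamma\pi\cup\Gamma\rho$. Fix complete metrics on $\Gamma$ and $X$. We construct $x_n=\gamma_n\pi$, $y_n=\gamma_n'\rho$ and neighbourhoods $V_n,V_n'$ of $1$ such that $V_n\gamma_n$ and $V_n'\gamma_n'$ have diameter at most $2^{-n}$, and $x_n\in\overline{V_n'y_n}$.

Start with $\gamma_0'=1$ and any small $V_0'$. The point $x_0$ exists because $\Gamma\pi$ is dense. Given $x_n\in\overline{V_n'y_n}$, choose $V_n$. Since $\overline{V_nx_n}$ is a neighbourhood of $x_n$, there is $\gamma_{n+1}'\in V_n'\gamma_n'$ such that $y_{n+1}$ lies in $\overline{V_nx_n}$ and within $2^{-n}$ of $x_n$. Now choose $V_{n+1}'$, and in the same way find $\gamma_{n+1}\in V_n\gamma_n$ with $x_{n+1}\in\overline{V_{n+1}'y_{n+1}}$. The two sequences in $\Gamma$ converge, and their limits satisfy $\gamma\pi=\gamma'\rho$.
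\end{proof}

\begin{lem}\label{lem:flow}
Let $\rho_0$ and $\rho$ be disjoint representations of $\A$, where $\rho_0$ may be zero, and put $\M=\rho(\A)''$. Suppose that some $\rho'\in\Rep(\A,\M)$ is disjoint from $\rho$ and satisfies $\rho'\approx\rho$. Then there is an asymptotically inner flow $\alpha$ such that $\rho_0\circ\alpha_t\sim\rho_0$ for all $t$, and $\rho\circ\alpha_m$ is disjoint from $\rho$ for every integer $m\ne0$.
\end{lem}

\begin{proof}
Let $\rho_0$ act on $\h_0$. We may assume that $\M$ has a separating unit vector $\xi$. We first show that, for finite sets $\F\subset\A$ and $\Xi\subset\h_0$ and for $\epsilon>0$, there are $k=k^*$ and $0\le x\le1$ in $\A$ such that
\begin{equation}\label{eq:kx}
\begin{gathered}
\|[k,a]\|<\epsilon,\quad\|[x,a]\|<\epsilon\quad(a\in\F),\qquad\|\rho_0(k)\eta\|<\epsilon\quad(\eta\in\Xi),\\
\|\rho(x)\xi-\xi\|<\epsilon,\qquad\|\rho(xe^{ik})\xi\|<\epsilon.
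\end{gathered}
\end{equation}

Choose $y_j,z_n\in U(\M)$ with $\Ad y_j^*\circ\rho'\to\rho$ and $\Ad z_n^*\circ\rho\to\rho'$. By disjointness and Kaplansky's theorem, there are positive contractions $f_j\in\A$ with $\|\rho(f_j)\xi-\xi\|<1/j$ and $\|\rho'(f_j)y_j\xi\|<1/j$. For fixed $j$, as $n\to\infty$,
\[
\Ad(z_ny_j)^*\circ\rho\to\Ad y_j^*\circ\rho',\qquad\|\rho(f_j)z_ny_j\xi\|\to\|\rho'(f_j)y_j\xi\|.
\]
So for suitable $n(j)$, the unitaries $v_j=z_{n(j)}y_j$ satisfy $\Ad v_j^*\circ\rho\to\rho$ and $\rho(f_j)v_j\xi\to0$.

Apply Lemma \ref{lem:day} to $\rho_0\oplus\rho$, which generates $\rho_0(\A)''\oplus\M$. Let $v,f\in\N$ be given by the sequences $(0\oplus v_j)$ and $(0\oplus\rho(f_j))$. The projection $0\oplus1$ is central in $\N$. Since $\xi$ is cyclic for $\M'$, $q=(0\oplus1)p$ is the projection onto $[\N'\xi]$. Both $q$ and $s=vq$ lie in $\N\cap\Pi(\A)'$, and $s^*s=q$. From $f\xi=\xi$ and $fv\xi=0$ we get $fq=q$ and $fs=0$. Hence $qs=0$. So $h=\frac\pi2(s+s^*)$ satisfies $e^{ih}\xi=is\xi$, and we have
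\[
q\xi=\xi,\qquad qe^{ih}\xi=0,\qquad h\h_0=0.
\]
Approximating $h$ and $q$ as in Lemma \ref{lem:day}(3) and passing to a coordinate gives \eqref{eq:kx}.

Let $(m_n)$ be a sequence of positive integers in which each value occurs infinitely often. Let $\F_n$ and $\Xi_n$ be increasing finite sets with dense unions in the unit balls of $\A$ and $\h_0$. Put $h_0=0$. Inductively, take $k_n,x_n$ as in \eqref{eq:kx} for $\F_n\cup\{h_{n-1},x_1,\dots,x_{n-1}\}$, $\Xi_n$ and $2^{-n}$, and put
\[
h_{n-1+r}=h_{n-1}-rk_n/m_n\qquad(0\le r\le1).
\]
Recall that $\|e^{i(b+b')}-e^{ib}e^{ib'}\|\le\frac12\|[b,b']\|$ and $\|[e^{ib},a]\|\le\|[b,a]\|$ for self-adjoint $b,b'$. Hence, for $a\in\F_n\cup\{x_1,\dots,x_{n-1}\}$ and $\eta\in\Xi_n$, both
\[
\|\Ad e^{ith_{n-1+r}}(a)-\Ad e^{ith_{n-1}}(a)\|\quad\text{and}\quad\|\rho_0(e^{ith_n}-e^{ith_{n-1}})\eta\|
\]
are at most $(t^2+|t|)2^{-n}$. So $\alpha_t=\lim_{s\to\infty}\Ad e^{ith_s}$ exists pointwise, uniformly for bounded $t$. The group law passes to the limit, so $\alpha$ is an asymptotically inner flow. Likewise $\rho_0(e^{ith_n})$ converges strongly to a unitary group, which implements $\alpha$ in $\rho_0$.

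Fix $m\ge1$, and consider those $n$ with $m_n=m$. The same estimates give
\[
\|\alpha_m(x_n)-\Ad e^{imh_n}(x_n)\|\le(m^2+m)2^{-n},\qquad\|\Ad e^{imh_n}(x_n)-e^{-ik_n}x_ne^{ik_n}\|\le2m2^{-n}.
\]
So $\rho(x_n)\xi\to\xi$ and $\rho(\alpha_m(x_n))\xi\to0$ along these $n$. As $\xi$ is separating, $\rho(x_n)\to1$ and $\rho(\alpha_m(x_n))\to0$ strongly. Hence $\rho$ and $\rho\circ\alpha_m$ have no nonzero intertwiner. Composing with $\alpha_{-m}$ settles the negative integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Clearly (3) implies (2). Since $\pi_1\circ\beta\approx\pi_1$, (2) implies (1).

Assume (1). Put $\rho=\pi_1\oplus\pi_2$ and $\M=\rho(\A)''$, and write the centre of $\M$ as $L^\infty(S)$ for a standard measure space $S$. For measurable $Y\subseteq S$, let $\M_Y$ and $\rho_Y$ be the corresponding summands. Then $S=S_1\cup S_2$ with $\pi_i\sim\rho_{S_i}$, and we may regard $\Phi$ as an isomorphism $\M_{S_1}\to\M_{S_2}$. After discarding a null set, it induces a nonsingular Borel bijection $T:S_1\to S_2$. Whenever $T^j$ is defined on $Y$, we have an isomorphism $\Phi^j:\M_Y\to\M_{T^jY}$ with $\Phi^j\circ\rho_Y\approx\rho_{T^jY}$.

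Let $S_0$ be the set of points at which $T^j$ is defined for all $j\in\mathbb Z$. Every orbit outside $S_0$ has at least two points, and has a first or a last point. Let $W$ consist of all first points, together with the last points of those orbits which have no first point. Let $W_j\subseteq W$ be the subset on which $T^j$ is defined, and put $Y_j=W_j\cap W_{j+1}$. Then
\begin{equation}\label{eq:hopf}
S=S_0\sqcup\bigsqcup_jT^jW_j,\qquad S_1=S_0\sqcup\bigsqcup_jT^jY_j,\qquad S_2=S_0\sqcup\bigsqcup_jT^{j+1}Y_j.
\end{equation}
If $W$ is null, then $\pi_1\sim\pi_2$ and the trivial flow will do. Otherwise, let $W'=T(W\cap S_1)\sqcup T^{-1}(W\setminus S_1)$. This set is disjoint from $W$. Transporting $\rho_{W'}$ by $\Phi^{-1}$ on the first piece and by $\Phi$ on the second gives an element of $\Rep(\A,\M_W)$ which is disjoint from $\rho_W$ and is $\approx\rho_W$. Let $\alpha$ be the flow which Lemma \ref{lem:flow} provides for $\rho_{S_0}$ and $\rho_W$.

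Consider the two homomorphisms
\[
\sigma=\rho_{S_0}\oplus\bigoplus_{j\in\mathbb Z}\Phi^{-j}\circ\rho_{T^jW_j},\qquad\tau=\rho_{S_0}\oplus\bigoplus_{j\in\mathbb Z}\rho_{W_j}\circ\alpha_j
\]
into $\M_{S_0}\oplus\prod_j\M_{W_j}$. In each of them the summands are generating and pairwise disjoint, so $\sigma$ and $\tau$ are generating. Both $j$th summands are $\approx\rho_{W_j}$, so $\sigma\approx\tau$. By Proposition \ref{prop:conj}, $\sigma=\Ad v\circ\tau\circ\beta$ for some unitary $v$ and automorphism $\beta$. Cutting by central projections, we obtain
\[
\rho_{S_0}\sim\rho_{S_0}\circ\beta,\qquad\rho_{T^jY}\sim\rho_Y\circ\alpha_j\circ\beta\quad(Y\subseteq W_j).
\]
The flow $\alpha_t'=\beta^{-1}\alpha_t\beta$ is asymptotically inner, and
\[
\rho_{S_0}\circ\alpha_1'\sim\rho_{S_0}\circ\alpha_1\circ\beta\sim\rho_{S_0},\qquad
\rho_{T^jY_j}\circ\alpha_1'\sim\rho_{Y_j}\circ\alpha_{j+1}\circ\beta\sim\rho_{T^{j+1}Y_j}.
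\]
By \eqref{eq:hopf}, $\pi_1\circ\alpha_1'\sim\pi_2$.
\end{proof}

To verify condition (1) of Theorem \ref{thm:general}, we use the following uniqueness theorem. It is \cite[Proposition 3.1]{GN}, and is derived there from \cite{CGNN}.

\begin{prop}\label{prop:GN}
If $\M$ is a countably decomposable, properly infinite, injective von Neumann algebra, then any two unital full *-homomorphisms $\pi,\rho:\A\to\M$ satisfy $\pi\approx\rho$.
\end{prop}

\begin{cor}\label{cor:adm}
Two admissible representations $\pi_1,\pi_2$ are algebraically equivalent if and only if $\pi_1\circ\alpha_1\sim\pi_2$ for some asymptotically inner flow $\alpha$.
\end{cor}

\begin{proof}
The ``if'' part is clear. Conversely, by Proposition \ref{prop:GN}, any isomorphism of the weak closures satisfies Theorem \ref{thm:general}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
A *-homomorphism $\pi$ into a countably decomposable type III algebra is full as soon as $z\pi$ is faithful for every nonzero central projection $z$. Indeed, if $a\ge0$ and $0<\epsilon<\|a\|$, the support of $\pi((a-\epsilon)_+)$ then has central carrier $1$. It is therefore equivalent to $1$, and it is dominated by $\pi(a)/\epsilon$. This criterion applies to the type III representations of a simple algebra, so Corollary \ref{cor:adm} finishes the proof.
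\end{proof}

Corollary \ref{cor:adm} also covers the irreducible representations of a separable simple nonelementary C*-algebra. So any two of them lie, up to unitary equivalence, on one orbit of an asymptotically inner flow.

\section{Null-homotopic representations}

In this section $\A\subseteq\BB(\h)$ is irreducible and contains no nonzero compact operator, and $\xi_0\in\h$ is a unit vector. We build an action of a residually null-homotopic group on $\A$ as an infinite product of inner actions, each supported on an almost central matrix cone. For a flow it was enough that successive factors almost commute. For a general group we need them to commute exactly, and the following notion makes this possible.

\begin{df}
For a norm continuous representation $u:G\to U(\A)$, let $L(u)$ be the space of all $b\in\A$ such that $u(G)b$ spans a finite dimensional space. We call $u$ \emph{tame} if $L(u)\xi_0$ is dense in $\h$.
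\end{df}

The trivial representation is tame. Let $\C_k=\{f\in C([0,1],M_k):f(0)\in\CC1\}$. Completely positive contractions $\psi$ of order zero on $M_k$ (\emph{order zero maps}, for short) correspond to unital *-homomorphisms $\widehat\psi$ on $\C_k$, by $\psi(y)=\widehat\psi(s\mapsto sy)$ \cite{WZ}. They lift along surjective *-homomorphisms, because $C_0((0,1],M_k)$ is projective \cite{Loring}. Let $\e_1,\dots,\e_k$ be the standard basis of $\CC^k$, and let $e_{ij}$ be the matrix units. The next proof uses excision of pure states \cite{AAP}.

\begin{lem}\label{lem:cone}
Let $u$ be tame, $k\ge1$, $\F\subset\A$ finite and $\delta>0$. There are order zero maps $\psi_m:M_k\to\A\cap u(G)'$, an isometry $J:\h\otimes\CC^k\to\h_\omega$, a positive contraction $z\in\BB(\h)$ and a unit vector $\xi_1\in\h$ such that:
\begin{enumerate}
\item $\limsup_m\|[\psi_m(y),a]\|\le\delta\|y\|$ for $a\in\F$ and $y\in M_k$;
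\item $J(\xi\otimes\e_1)=\xi$, $aJ=J(a\otimes1)$ and $(\psi_m(y))_mJ=J(z\otimes y)$ for all $\xi\in\h$, $a\in\A$ and $y\in M_k$;
\item $z\xi_1=\xi_1$ and $\|\xi_1-\xi_0\|<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal L=\{x\in\A:x\xi_0=0\}$, and let $h$ be a strictly positive element of $\mathcal L\cap\mathcal L^*$. Let $\D_m$ be the hereditary subalgebra generated by $(1-mh)_+$, and let $\D$ be the image of $\prod_m\D_m$ in $\A_\infty=\ell^\infty(\A)/c_0(\A)$. Each $x\in\mathcal L$ is a norm limit of elements $xf(h)$ with $f$ vanishing near $0$. Hence $\mathcal L\D=0$. The kernel of the pure state given by $\xi_0$ is $\mathcal L+\mathcal L^*$, so
\[
dad'=\langle a\xi_0,\xi_0\rangle dd'\qquad(a\in\A,\ d,d'\in\D).
\]

The algebra $\D_m$ acts irreducibly on $[\D_m\h]$. This space contains $\xi_0$, and it is infinite dimensional because $\A$ has no compact operators. Choose orthonormal vectors $\eta^m_1=\xi_0,\eta^m_2,\dots,\eta^m_k$ in it. By Kadison's transitivity theorem, the elements of $\D_m$ which are reduced by the span of these vectors map onto $M_k$. Lifting, we obtain an order zero map $\phi_m:M_k\to\D_m$ with $\phi_m(e_{ij})\eta^m_l=\delta_{jl}\eta^m_i$. Let $\phi:M_k\to\D$ be the resulting map.

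For $\xi\in\h$ choose $V(\xi)\in\A$ with $V(\xi)\xi_0=\xi$. For $d\in\D$, the element $V(\xi)d$ does not depend on this choice and is linear in $\xi$. Moreover,
\[
aV(\xi)d=V(a\xi)d,\qquad dV(\xi')^*V(\xi)d'=\langle\xi,\xi'\rangle dd'.
\]
Hence $\Psi(|\xi\rangle\langle\xi'|\otimes d)=V(\xi)dV(\xi')^*$ defines a *-homomorphism into $\A_\infty$ on the algebraic tensor product of the finite rank operators with $\D$. It is contractive, since its domain is a union of matrix algebras over $\D$. It satisfies
\begin{equation}\label{eq:Psi}
[a,\Psi(x\otimes d)]=\Psi([a,x]\otimes d)\qquad(a\in\A).
\end{equation}

Put $\C=C^*(u(G))$. By tameness, there are increasing finite dimensional $\C$-invariant subspaces $P_j\subseteq L(u)\xi_0$ whose union is dense, with $P_1$ containing a unit vector $\xi_1$ within $\delta$ of $\xi_0$. Some convex combination $z$ of the corresponding projections satisfies $\|[z,a]\|\le\delta$ for $a\in\F$ \cite{Arveson}. It commutes with $\C$, fixes $\xi_1$, and is supported on some $P=P_j$.

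The $\C$-module map $b\mapsto b\xi_0$ carries some finite dimensional submodule of $L(u)$ onto $P$. On that submodule $\C$ acts through a finite dimensional C*-algebra, so the surjection splits. We may therefore choose $V|_P$ to be a linear $\C$-module map. If $(\zeta_i)$ is an orthonormal basis of $P$, then
\[
\sum_{i,l}\langle z\zeta_l,\zeta_i\rangle V(\zeta_i)\,b\,V(\zeta_l)^*
\]
commutes exactly with $\C$, for every $b\in\A$. So the order zero map $y\mapsto\Psi(z\otimes\phi(y))$ takes values in $(\A\cap\C')_\infty$. Lift it to a sequence of order zero maps $\psi_m:M_k\to\A\cap\C'$. Then (1) follows from \eqref{eq:Psi}.

Finally, $\A_\infty$ acts on $\h_\omega$. Put $J(\xi\otimes\e_i)=V(\xi)\phi(e_{i1})\xi_0$. The identities above show that $J$ is an isometry and that $J(\xi\otimes\e_1)=\xi$, $aJ=J(a\otimes1)$ and $\Psi(x\otimes\phi(y))J=J(x\otimes y)$. This gives (2).
\end{proof}

\begin{lem}\label{lem:step}
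Let $u$ be tame, let $\nu$ be a null-homotopic representation of $G$, and let $\eta$ be a unit vector in its space. Let $\F\subset\A$ and $\Xi\subset\h$ be finite, let $K\subseteq G$ be compact, and let $\epsilon>0$. There are a unit vector $\zeta\in\h$ and a jointly norm continuous family of representations $w_r:G\to U(\A\cap u(G)')$, $0\le r\le1$, such that $w_0=1$, $u'=uw_1$ is tame, and, for all $a\in\F$, $\xi\in\Xi$, $g\in K$ and $r$:
\begin{enumerate}
\item $\|[w_r(g),a]\|<\epsilon$ and $\|w_1(g)\xi-\xi\|<\epsilon$;
\item $|\langle au'(g)\zeta,\zeta\rangle-\langle au(g)\xi_0,\xi_0\rangle\langle\nu(g)\eta,\eta\rangle|<\epsilon$ and $|\langle\zeta,\xi_0\rangle|<\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding a trivial summand, we may assume that the homotopy $\nu_s:G\to U(k)$ fixes $\e_1$ and that $\eta\perp\e_1$. Define $f_{r,g}\in\C_k$ by $f_{r,g}(s)=\nu_{rs}(g)$. For $g\in K$ and $r\in[0,1]$, these elements form a compact subset of $\C_k$. Approximating them by polynomials in the generators, we find $\delta>0$ such that $\|[\widehat\psi(f_{r,g}),a]\|<\epsilon$ for every order zero map $\psi:M_k\to\A$ and $a\in\F$ with $\|[\psi(e_{ij}),a]\|\le2\delta$ for all $i,j$. We also require $2\delta\|a\|<\epsilon$ for $a\in\F$.

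Apply Lemma \ref{lem:cone}. For $f\in\C_k$ we have $(\widehat\psi_m(f))_mJ=Jf(z)$, since this holds on the generators. The operator $f_{1,g}(z)$ fixes $\h\otimes\e_1$ pointwise and maps $\xi_1\otimes\eta$ to $\xi_1\otimes\nu(g)\eta$. Represent $J(\xi_1\otimes\eta)$ by unit vectors $\zeta_m$. Then, along $\omega$,
\begin{gather*}
\widehat\psi_m(f_{1,g})\xi\to\xi,\qquad\langle\zeta_m,\xi_0\rangle\to0,\\
\langle au(g)\widehat\psi_m(f_{1,g})\zeta_m,\zeta_m\rangle\to\langle au(g)\xi_1,\xi_1\rangle\langle\nu(g)\eta,\eta\rangle.
\end{gather*}
By equicontinuity in $g$, the convergence is uniform on $K$. So for a suitable $m$, with $\psi=\psi_m$ and $\zeta=\zeta_m$, the representations $g\mapsto\widehat\psi(f_{r,g})$ satisfy (1) and (2).

It remains to arrange tameness. Put $t=\psi(1)$. Every interval contains a Cantor set which is null for the spectral measure of $t$ on $\h$. Take such a set in each interval $((j-1)/N,j/N)$, $1\le j\le N$, put on it a nonatomic measure of mass $1/N$, and let $\chi$ be the distribution function of the sum. Then $\chi$ is continuous, $\chi(0)=0$, and $|\chi(s)-s|\le1/N$. It is locally constant on a relatively open set $O\subseteq[0,1]$ which contains $0$ and has full spectral measure. Define
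\[
w_r(g)=\widehat\psi(f_{r,g}\circ\chi).
\]
For large $N$, (1) and (2) still hold.

Let $I$ be a component of $O$, and let $c$ be the value of $\chi$ on $I$. Note that $c=0$ if $0\in I$. If $q\in C[0,1]$ has compact support in $I$ and $b\in L(u)$, then
\[
u'(g)\,q(t)b=\widehat\psi\big(q\,\nu_c(g)\big)\,u(g)b.
\]
As $g$ varies, the right side stays in a finite dimensional space. So $q(t)b\in L(u')$. The vectors $q(t)b\xi_0$ span a dense subspace of $\h$, and therefore $u'$ is tame.
\end{proof}

Let $\lambda$ be the left regular representation of $G$. The next lemma is an instance of a principle of Bekka, Lau and Schlichting \cite{BLS}; we give a direct proof.

\begin{lem}\label{lem:regular}
Let $G$ be residually null-homotopic. Let $\mathcal P$ be the closure, under uniform convergence on compact sets, of the set of functions $\langle\nu(\cdot)\eta,\eta\rangle$ with $\nu$ null-homotopic. Then $\langle\lambda(\cdot)f,f\rangle\in\mathcal P$ for every $f\in C_c(G)$.
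\end{lem}

\begin{proof}
The cone $\mathcal P$ is closed under sums, products and complex conjugation. By second countability, some sequence of null-homotopic representations $\nu_j:G\to U(k_j)$ separates points. The function
\[
\varphi=\sum_{j\ge1}2^{-j}(k_j+1)^{-2}\,|1+\operatorname{Tr}\nu_j(\cdot)|^2
\]
lies in $\mathcal P$, takes values in $[0,1]$, and equals $1$ only at $1_G$. Replacing vectors $\eta$ by $\nu(f)\eta$ shows that $\mathcal P$ also contains
\[
g\mapsto\iint f(s)\overline{f(t)}\varphi(t^{-1}gs)^n\,ds\,dt=\int F_g(r)\varphi(r)^n\,dr,\qquad F_g(r)=\int f(g^{-1}tr)\overline{f(t)}\,dt.
\]
For $g$ in a compact set $K$, the functions $F_g$ are equicontinuous and are supported in one compact neighbourhood $C$ of $1_G$. The normalized restrictions of the measures $\varphi(r)^n\,dr$ to $C$ concentrate at $1_G$. So suitable positive multiples of the displayed functions converge, uniformly on $K$, to $F_g(1_G)=\langle\lambda_gf,f\rangle$.
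\end{proof}

\begin{prop}\label{prop:model}
Let $G$ be residually null-homotopic, and put $\K=L^2(G)\otimes\ell^2$. There are an asymptotically inner action $\alpha$ of $G$ on $\A$, a strongly continuous unitary representation $U$ on $\h$ implementing $\alpha$, and unitaries $R_n:\h\otimes\K\to\h$ such that
\[
R_n^*aR_n\to a\otimes1\otimes1\quad(a\in\A),\qquad R_n^*U_gR_n\to U_g\otimes\lambda_g\otimes1
\]
strongly, the latter uniformly on compact subsets of $G$.
\end{prop}

\begin{proof}
Choose null-homotopic representations $\nu_n$ and unit vectors $\eta_n$ such that the functions $\varphi_n=\langle\nu_n(\cdot)\eta_n,\eta_n\rangle$ are dense in $\{\varphi\in\mathcal P:\varphi(1_G)=1\}$, include the constant $1$, and each occur infinitely often. Let $\F_n$ and $\Xi_n\ni\xi_0$ be increasing finite sets with dense unions in the unit balls of $\A$ and $\h$. Let $K_n$ be increasing compact sets whose interiors cover $G$.

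Put $u_0=1$. At step $n$, apply Lemma \ref{lem:step} to $u_{n-1}$, $\nu_n$, $\eta_n$, $\F_n$, $\Xi_n\cup\{\zeta_1,\dots,\zeta_{n-1}\}$, $K_n$ and $2^{-n}$. Call the resulting vector $\zeta_n$, and put $u_{n-1+r}=u_{n-1}w_r$ for $0\le r\le1$. By part (1) of that lemma, the limits
\[
\alpha_g(a)=\lim_{s\to\infty}\Ad u_s(g)(a),\qquad U_g\xi=\lim_{n\to\infty}u_n(g)\xi
\]
exist uniformly on compact sets. The group law passes to these limits. So $\alpha$ is an asymptotically inner action, and $U$ is a unitary representation implementing it. For $a\in\F_n$ and $g\in K_n$, parts (1) and (2) give
\begin{equation}\label{eq:coeff}
|\langle aU_g\zeta_n,\zeta_n\rangle-\langle aU_g\xi_0,\xi_0\rangle\varphi_n(g)|\le4\cdot2^{-n},\qquad|\langle\zeta_n,\xi_0\rangle|\le2^{-n}.
\end{equation}

Let $\Sigma$ and $\Sigma'$ be the representations of the full crossed product $\A\rtimes_\alpha G$ given by $(\id,U)$ and by $(\id\otimes1\otimes1,U\otimes\lambda\otimes1)$. For $\varphi\in\mathcal P$ with $\varphi(1_G)=1$, let $\omega_\varphi$ be the state of the crossed product with coefficient function $(a,g)\mapsto\langle aU_g\xi_0,\xi_0\rangle\varphi(g)$. By \eqref{eq:coeff}, each $\omega_{\varphi_n}$ is a weak* limit of vector states of $\Sigma$, given by vectors $\zeta_j$ with $\langle\zeta_j,\xi_0\rangle\to0$.

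Taking $\varphi_n=1$, we see that the range of $\Sigma$ does not contain the projection onto $\CC\xi_0$. Being irreducible, it contains no nonzero compact operator. Next, by density, every $\omega_\varphi$ vanishes on $\ker\Sigma$. By Lemma \ref{lem:regular}, this includes the vector states of $\xi_0\otimes f$ for unit vectors $f\in C_c(G)$. These vectors generate $\h\otimes L^2(G)$ under $\A$, so $\ker\Sigma\subseteq\ker\Sigma'$.

By Voiculescu's theorem \cite[Section II.5]{Davidson}, $\Sigma$ is approximately unitarily equivalent to $\Sigma\oplus\Sigma'$. The inclusion of the second summand is a strong limit of unitaries. Hence there are unitaries $R_n$ with $R_n^*\Sigma(b)R_n\to\Sigma'(b)$ strongly for all $b$. Now $\Sigma'$ is nondegenerate, the elements of $\A$ and $G$ are multipliers of the crossed product, and $g\mapsto gb$ is norm continuous. The stated convergence follows.
\end{proof}

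\section{Lifting amenable actions}

We now show that the action just constructed can be made to induce any amenable action on an injective properly infinite von Neumann algebra. The argument combines Fell's absorption trick with the Baire category theorem.

We use amenability in the form given by Bearden and Crann \cite[Theorem 1.1]{BC}. An action $\theta$ of $G$ on $\M$ is amenable if and only if there is a net of isometries $V_i\in\BB(\CC,L^2(G))\ot Z(\M)$ such that
\begin{equation}\label{eq:reiter}
V_i^*(\lambda_g\otimes1)(\id\otimes\theta_g)(V_i)\to1
\end{equation}
$\sigma$-weakly, uniformly on compact sets. This condition depends only on the action on the centre. It holds whenever $G$ is amenable, and it holds for the translation action on $L^\infty(G)$.

Let $\M$ be properly infinite with separable predual. A unital normal embedding $j:\BB(\h)\to\M$ will be called \emph{standard} if its relative commutant is properly infinite. Any two standard embeddings are unitarily conjugate, because the images of minimal projections are equivalent to $1$.

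\begin{prop}\label{prop:realize}
Let $\A\subseteq\BB(\h)$, $\alpha$ and $U$ be as in Proposition \ref{prop:model}. Let $\theta$ be an amenable action of $G$ on an injective properly infinite von Neumann algebra $\M$ with separable predual. Then there are a generating $\pi\in\Rep(\A,\M)$ and a $\theta$-cocycle $c$ such that $\pi\circ\alpha_g=\Ad c_g\circ\theta_g\circ\pi$ for all $g$, and $\pi\approx j|_\A$ for every standard embedding $j$.
\end{prop}

\begin{proof}
The pairs $(\pi,c)$, where $\pi\in\Rep(\A,\M)$ and $c$ is a $\theta$-cocycle satisfying the covariance relation, form a closed subset of the Polish space $\Rep(\A,\M)\times C(G,U(\M))$. Call a pair \emph{split} if $\pi$ is the restriction of a standard embedding.

Split pairs exist. Take isometries $s_i\in\M$ with $\sum_{i=1}^\infty s_is_i^*=1$, and define $j(e_{il})=s_is_l^*$. The cocycle $g\mapsto\sum_is_i\theta_g(s_i)^*$ perturbs $\theta$ to an action which fixes $j(\BB(\h))$ pointwise. So we can take $c_g=j(U_g)\sum_is_i\theta_g(s_i)^*$.

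Let $X$ be the closure of the set of split pairs. For every pair in $X$, $\pi$ is a limit of conjugates of $j|_\A$. The reverse condition, that $j|_\A$ be a limit of conjugates of $\pi$, defines a $G_\delta$ set containing all split pairs. So $\pi\approx j|_\A$ on a dense $G_\delta$ subset of $X$.

Fix a faithful normal state $\varphi$ on $\M$. For $x\in U(\M)$ and $\epsilon>0$, let $O(x,\epsilon)$ be the open set of those $(\pi,c)\in X$ such that $\operatorname{Re}\varphi(x^*\pi(a))>1-\epsilon$ for some contraction $a\in\A$. This inequality gives $\varphi(|\pi(a)-x|^2)<2\epsilon$. So if a pair lies in $O(x,1/l)$ for all $l$, and for all $x$ in a countable dense subset of $U(\M)$, then $\pi$ is generating. By Baire's theorem, it suffices to approximate a given split pair $(\pi,c)$ by pairs in $O(x,\epsilon)$.

Replacing $\theta$ by $\Ad c\circ\theta$, we may assume that $c=1$. Then
\[
\M=\BB(\h)\ot\N,\qquad\pi(a)=a\otimes1,\qquad\theta_g=\Ad U_g\otimes\beta_g
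\]
for an action $\beta$ on $\N$. Since $\N$ is injective and properly infinite, it is generated by an increasing sequence of unital matrix subalgebras $E_k$ (\cite{Connes}, \cite{EW}, \cite[Chapter XVI]{Takesaki}). The weak and strong topologies agree on $U(\M)$. So we must find a pair $(\pi',c')\in O(x,\epsilon)$ such that $\pi'$ is $\sigma$-weakly close to $\pi$ on a given finite set, and $\varphi(c_g')$ is close to $1$ on a given compact set $K$.

We work in
\[
\widehat\M=\BB(\K)\ot\M=\BB(\h)\ot\BB(L^2(G))\ot\BB(\ell^2)\ot\N,
\]
with the actions $\widehat\theta=\id\otimes\theta$ and $\gamma_g=\Ad\lambda_g\circ\widehat\theta_g=\Ad(U_g\otimes\lambda_g\otimes1)\otimes\beta_g$.

\smallskip
\emph{Step 1.} By \eqref{eq:reiter}, there is an isometry $V\in\BB(\CC,\K)\ot Z(\M)$ such that $\varphi(V^*\lambda_g\widehat\theta_g(V))$ is as close to $1$ on $K$ as we wish. Its entries are central, so $V^*(1_\K\otimes m)V=m$ for all $m\in\M$.

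\smallskip
\emph{Step 2.} Let $\Theta$ be the automorphism of $\BB(\h)\ot L^\infty(G)\ot\BB(\ell^2)\ot\N$ which applies $\beta_s$ to the last factor over the point $s\in G$. It fixes $\mathcal Q=\BB(\h)\ot L^\infty(G)\ot\BB(\ell^2)\otimes1$ pointwise. It also preserves $\BB(\h)\ot L^\infty(G)\otimes1\ot\N$, which contains $1_\K\otimes x$. By Kaplansky's theorem, there are $k$ and a contraction
\[
y\in\Theta\big(\BB(\h)\ot L^\infty(G)\otimes1\otimes E_k\big)\quad\text{with}\quad\operatorname{Re}\varphi(x^*V^*yV)>1-\epsilon.
\]
In $\BB(\ell^2)\ot\N$, the algebra $1\otimes E_k$ is unitarily conjugate to a unital matrix subalgebra of $\BB(\ell^2)\otimes1$, since the minimal projections of both are equivalent to $1$. Choose a unitary $v\in\BB(\ell^2)\ot\N$ with $1\otimes E_k\subseteq v(\BB(\ell^2)\otimes1)v^*$, and put $W=\Theta(v)$. Thus $W(s)=(\id\otimes\beta_s)(v)$. The unitary $W$ is fixed by $\gamma$ and commutes with $\BB(\h)$, and
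\begin{equation}\label{eq:capture}
y\in W\mathcal QW^*\subseteq W(\BB(\h\otimes\K)\otimes1)W^*.
\end{equation}

\smallskip
\emph{Step 3.} Put $d_n(g)=R_n^*U_gR_n(U_g\otimes\lambda_g\otimes1)^*\otimes1_\N$. This is a $\gamma$-cocycle. Define
\[
\widehat\pi_n(a)=W(R_n^*aR_n\otimes1_\N)W^*,\qquad\widehat c_n(g)=Wd_n(g)W^*\lambda_g.
\]
Since $W$ is $\gamma$-invariant, $\widehat c_n$ is a $\widehat\theta$-cocycle and $\widehat\pi_n\circ\alpha_g=\Ad\widehat c_n(g)\circ\widehat\theta_g\circ\widehat\pi_n$. By \eqref{eq:capture} and the irreducibility of $\A$, we have $y\in\widehat\pi_n(\A)''$. By Proposition \ref{prop:model}, $\widehat\pi_n(a)\to1_\K\otimes\pi(a)$ and $\widehat c_n(g)\to\lambda_g$ strongly, uniformly for $g\in K$. Fix $n$ so large that $V^*\widehat\pi_n(\cdot)V$ is close to $\pi$ and $\varphi(V^*\widehat c_n(g)\widehat\theta_g(V))$ is close to $1$ on $K$.

\smallskip
\emph{Step 4.} As $\M$ is properly infinite, $\BB(\CC,\K)\ot\M$ contains a unitary $T_0$. By Lemma \ref{lem:pi}, applied to the isometry $T_0^*V\in\M$, $V$ is a strong limit of unitaries $T\in\BB(\CC,\K)\ot\M$. In the standard representation, $\theta$ is implemented by a strongly continuous unitary representation. Hence $\widehat\theta_g(T)\to\widehat\theta_g(V)$ strongly, uniformly for $g\in K$. Put
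\[
\pi'=T^*\widehat\pi_n(\cdot)T,\qquad c_g'=T^*\widehat c_n(g)\widehat\theta_g(T).
\]
This is a split pair, because the relative commutant of $\pi'(\A)$ is isomorphic to $\N$. For $T$ close to $V$, it is as close to $(\pi,1)$ as required, and $\operatorname{Re}\varphi(x^*T^*yT)>1-\epsilon$. Since $T^*yT$ is a contraction in $\pi'(\A)''$, Kaplansky's theorem shows that $(\pi',c')\in O(x,\epsilon)$.
\end{proof}

We can now prove that (1) implies (2) in Theorem \ref{thm:groups}, in a slightly stronger form.

\begin{thm}\label{thm:lift}
Let $G$ be residually null-homotopic, and suppose that $\A$ has an admissible representation. There is an asymptotically inner action $\alpha$ of $G$ on $\A$ such that, for every admissible representation $\rho$, every amenable action $\theta$ of $G$ on $\rho(\A)''$ lifts to a conjugate of $\alpha$.
\end{thm}

\begin{proof}
Let $\rho$ be admissible and $\M=\rho(\A)''$. By fullness, $\rho$ is faithful and maps every nonzero ideal of $\A$ onto a weakly dense subalgebra of $\M$. So $\A$ is prime. Being separable, it has a faithful irreducible representation $\A\subseteq\BB(\h)$. If $\A$ contained a nonzero compact operator, it would contain a projection $q$ with $q\A q=\CC q$. Then $\rho(q)$ would be a finite projection, which is not full in $\M$. So Proposition \ref{prop:model} applies, and gives an action $\alpha$ which we can fix independently of $\rho$ and $\theta$.

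Take $\pi$ and $c$ from Proposition \ref{prop:realize}. Noncompact operators are full in $\BB(\h)$, so $j|_\A$ is full. By Proposition \ref{prop:GN}, $\rho\approx j|_\A\approx\pi$. By Proposition \ref{prop:conj}, $\rho=\Ad v\circ\pi\circ\beta$ for some unitary $v$ and automorphism $\beta$. Therefore
\[
\rho\circ\beta^{-1}\alpha_g\beta=\Ad\big(vc_g\theta_g(v^*)\big)\circ\theta_g\circ\rho,
\]
and $g\mapsto vc_g\theta_g(v^*)$ is a $\theta$-cocycle.
\end{proof}

A cocycle perturbation of a modular automorphism group is again the modular group of a weight, by Connes' theorem \cite[Theorem VIII.3.8]{Takesaki}. Taking $G=\mathbb R$, we obtain:

\begin{cor}
Let $\pi$ be a type III representation of a separable simple nuclear C*-algebra $\A$. There are a faithful normal semifinite weight $\psi$ on $\pi(\A)''$ and an asymptotically inner flow $\alpha$ on $\A$ such that $\sigma^\psi_t\circ\pi=\pi\circ\alpha_t$ for all $t$.
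\end{cor}

\section{The groups with the lifting property}

It remains to see that the condition on $G$ cannot be weakened. We use two test algebras. By Choi \cite{Choi}, $C^*(\mathbb F_2)$ is primitive and residually finite dimensional, and has no nontrivial projections. The algebra $\mathcal Z$ is simple and nuclear, and also has no nontrivial projections \cite{JS}. In particular, each has a faithful irreducible representation without nonzero compact operators.

\begin{lem}\label{lem:faithful}
Let $\A$ be $C^*(\mathbb F_2)$ or $\mathcal Z$. For every $G$ there are an admissible type III representation $\pi$ and an amenable action $\theta$ of $G$ on $\pi(\A)''$ such that any action to which $\theta$ lifts is faithful.
\end{lem}

\begin{proof}
Let $\M=L^\infty(G)\ot R$, where $R$ is an injective type III factor with separable predual, and let $\theta$ act by translation. Proposition \ref{prop:realize}, for the trivial group, gives a generating $\pi\in\Rep(\A,\M)$ with $\pi\approx j|_\A$. For each nonzero central projection $z$, the map $zj$ is faithful, and hence so is $z\pi$. By the criterion in the proof of Theorem \ref{thm:simple}, $\pi$ is admissible. If $\theta$ lifts to $\alpha$ and $\alpha_g=\id$, then $\theta_g$ is inner. It then acts trivially on $L^\infty(G)$, so $g=1_G$.
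\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Theorem \ref{thm:lift}, (1) implies (2). Clearly (2) implies (3) and (5).

Assume (3). By Lemma \ref{lem:faithful}, $C^*(\mathbb F_2)$ carries a faithful approximately inner action of $G$. So, given $g\ne1_G$, there is a norm continuous representation $u:G\to U(C^*(\mathbb F_2))$ with $u(g)$ not central. By residual finite dimensionality, there is a unital representation $\sigma:C^*(\mathbb F_2)\to M_k$ with $\sigma(u(g))$ not scalar. Since $U(k)\times U(k)$ is path connected, there is a pointwise norm continuous path of representations $\sigma_s$ with $\sigma_1=\sigma$ and $\sigma_0=\tau(\cdot)1_k$, where $\tau$ is the trivial character. Then
\[
\nu_s(g')=\overline{\tau(u(g'))}\,\sigma_s(u(g'))
\]
is a homotopy of representations of $G$ with $\nu_0=1$ and $\nu_1(g)\ne1$. This proves (1).

Assume (5), and let $K\subseteq G$ be a compact subgroup. If $u:K\to U(\mathcal Z)$ is a norm continuous representation, its isotypic projections lie in $\mathcal Z$, so one of them is $1$. Hence $u(K)$ generates a matrix algebra, which must be $\CC1$. So $K$ acts trivially in every approximately inner action of $G$ on $\mathcal Z$. By Lemma \ref{lem:faithful}, $K$ is trivial. This proves (4).

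Finally, let $G$ be abelian and assume (4). By the structure theorem for locally compact abelian groups, $G\cong\mathbb R^n\times\Lambda$ with $\Lambda$ discrete and torsion free. As $\Lambda$ embeds in a rational vector space, the continuous homomorphisms $\ell:G\to\mathbb R$ separate points. So do the characters $e^{i\ell}$, and these are null-homotopic through $e^{is\ell}$. This proves (1).
\end{proof}

The proof that (5) implies (4) does not use commutativity. So a nontrivial compact subgroup is an obstruction for every $G$, already for the type III representations of one simple nuclear algebra.

We close with some nonabelian examples. Right-angled Artin groups, and hence all their subgroups, are residually null-homotopic. Indeed, they are residually finite, and any finite dimensional unitary representation is contracted by scaling the logarithms of the generators, which preserves the commutation relations. An amenable example is the wreath product $\mathbb Z\wr\mathbb Z$. Send its two generators to $\operatorname{diag}(z,1,\dots,1)$, $z\in\mathbb T$, and to the cyclic shift in $U(n)$. These representations separate points, and each is contracted by first moving $z$ to $1$ and then moving the shift to $1$.

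\begin{thebibliography}{00}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \textit{Excising states of C*-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{AK} H. Ando and E. Kirchberg, \textit{Non-commutativity of the central sequence algebra for separable non-type I C*-algebras}, arXiv:1510.00468.

\bibitem{Arveson} W. Arveson, \textit{Notes on extensions of C*-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BC} A. Bearden and J. Crann, \textit{Amenable dynamical systems over locally compact groups}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:2004.01271.

\bibitem{BLS} M. E. B. Bekka, A. T. Lau and G. Schlichting, \textit{On invariant subalgebras of the Fourier--Stieltjes algebra of a locally compact group}, Math. Ann. \textbf{294} (1992), 513--522.

\bibitem{Bratteli} O. Bratteli, \textit{Inductive limits of finite dimensional C*-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

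\bibitem{Choi} M.-D. Choi, \textit{The full C*-algebra of the free group on two generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

\bibitem{CGNN} A. Ciuperca, T. Giordano, P. W. Ng and Z. Niu, \textit{Amenability and uniqueness}, Adv. Math. \textbf{240} (2013); arXiv:1207.6741.

\bibitem{Connes} A. Connes, \textit{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{Davidson} K. R. Davidson, \textit{C*-algebras by example}, Fields Institute Monographs \textbf{6}, Amer. Math. Soc., 1996.

\bibitem{EW} G. A. Elliott and E. J. Woods, \textit{The equivalence of various definitions for a properly infinite von Neumann algebra to be approximately finite dimensional}, Proc. Amer. Math. Soc. \textbf{60} (1976), 175--178.

\bibitem{FKK} H. Futamura, N. Kataoka and A. Kishimoto, \textit{Type III representations and automorphisms of some separable nuclear C*-algebras}, J. Funct. Anal. \textbf{197} (2003), 560--575.

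\bibitem{GN} T. Giordano and P. W. Ng, \textit{Some consequences of von Neumann algebra uniqueness}, J. Funct. Anal. \textbf{264} (2013); arXiv:1208.0120.

\bibitem{JS} X. Jiang and H. Su, \textit{On a simple unital projectionless C*-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{KR} A. S. Kechris and C. Rosendal, \textit{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. \textbf{94} (2007), 302--350.

\bibitem{KishimotoFlows} A. Kishimoto, \textit{Approximately inner flows on separable C*-algebras}, Rev. Math. Phys. \textbf{14} (2002), 649--673.

\bibitem{KishimotoInternat} A. Kishimoto, \textit{The representations and endomorphisms of a separable nuclear C*-algebra}, Internat. J. Math. \textbf{14} (2003), 313--326.

\bibitem{KOS} A. Kishimoto, N. Ozawa and S. Sakai, \textit{Homogeneity of the pure state space of a separable C*-algebra}, Canad. Math. Bull. \textbf{46} (2003), 365--372.

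\bibitem{Loring} T. A. Loring, \textit{Lifting solutions to perturbing problems in C*-algebras}, Fields Institute Monographs \textbf{8}, Amer. Math. Soc., 1997.

\bibitem{Noguchi} A. Noguchi, \textit{Automorphisms of a non-type I C*-algebra}, arXiv:1303.6855.

\bibitem{Powers} R. T. Powers, \textit{Representations of uniformly hyperfinite algebras and their associated von Neumann rings}, Ann. of Math. \textbf{86} (1967), 138--171.

\bibitem{Takesaki} M. Takesaki, \textit{Theory of operator algebras II, III}, Springer, 2003.

\bibitem{WZ} W. Winter and J. Zacharias, \textit{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

\end{thebibliography}
\end{document}
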